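\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Onset of full chaos in the elliptical stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The elongated elliptical stadium is bounded by two half-ellipses with semiaxes
$a>1$ and $1$ and two segments of length $2h$. Numerical studies place the
onset of full chaos on the curve $h=H(a)$ where the last pantographic orbit
loses stability. For every $a<\sqrt2$ an explicit number $h_*(a)$ is found such
that the billiard map is hyperbolic, ergodic and Bernoulli for $h>h_*(a)$. The
bound is optimal for all $a^2\le 11/10$, where it equals $\sqrt{a^2-1}$, and at
an infinite sequence of larger values of $a$. As $a\to\sqrt2$, both $h_*$ and
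$H$ diverge and their difference tends to zero. In the shape parameters
$\delta,\gamma$ of Lopac, Mrkonji\'c, Pavin and Radi\'c, the lower border of
the chaotic region is exactly $\gamma^2=1-2\delta$ for $\delta\le0.23$.
\end{abstract}

\maketitle

\section{Introduction}

An elliptical stadium is obtained by cutting an ellipse along an axis and
inserting a rectangle between the halves. If the ellipse is a circle, the
billiard is chaotic for any length of the rectangle \cite{Bun}. Otherwise the
phase space may contain elliptic islands, and one wants to know for which
shapes they all disappear.

Lopac, Mrkonji\'c, Pavin and Radi\'c \cite{Lopac} scanned the whole parameter
space numerically and found a band of full chaos around the circular stadia.
For flattened half-ellipses its border agrees with a theorem of Wojtkowski
\cite{Woj}. For elongated ones, with semiaxes $a>1$ and $1$ and a rectangle of
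length $2h$, it agrees with the curve $h=H(a)$ of Canale, Markarian, Oliffson
Kamphorst and Pinto de Carvalho \cite{Canale,OKS}, below which a pantographic
orbit is elliptic. The known proofs of chaos stay far from this curve. Donnay
\cite{Donnay} proved hyperbolicity for $a<\sqrt2$ and $h$ sufficiently large,
and asked for bounds on $h$. Markarian, Oliffson Kamphorst and Pinto de
Carvalho \cite{MOP} found the sufficient condition
\begin{equation}\label{old}
a^2<4-2\sqrt2,\qquad h>2a^2\sqrt{a^2-1},
\end{equation}
under which Del Magno and Markarian \cite{DM03} proved the Bernoulli property.
Their later general theorem \cite{DM17} concerns billiards whose focusing arcs
are sufficiently far apart.

Here we prove the Bernoulli property in an explicit region which contains
(\ref{old}), covers all $a<\sqrt2$, and reaches the curve $H$ along a whole arc
and at infinitely many further points. The framework is that of Wojtkowski's
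cones \cite{Woj} and Markarian's quadratic forms \cite{Mark}. For orbit
segments with an elliptical caustic we mostly use the beams tangent to the
caustic, as in \cite{Donnay,MOP}. The suggestion that pantographic orbits are
the worst case for focusing comes from \cite{Canale}. The new steps are an
inequality which makes this suggestion precise, and the use of beams focused on
the major axis, which reaches the exact threshold.

Section II states the results and collects the geometry. In Section III we
control the focusing of beams along every orbit. Section IV deduces
hyperbolicity and the Bernoulli property. In Section V the bound is compared
with $H$, and Section VI discusses what remains open.

\section{Geometrical properties of the elliptical stadium}

\subsection{Parameters and results}

Throughout, $1<a<\sqrt2$ and $c=\sqrt{a^2-1}$. The parameters of \cite{Lopac}
are $\gamma=1/(h+a)$ and $\delta=h/(h+a)$. Put
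\begin{equation}\label{f}
f(q)=a\sqrt q\;\frac{a^2-(a^2+1)q}{2-a^2+c^2q},\qquad
H_*(a)=\max_{0\le q\le1}f(q)=f(q_*),
\end{equation}
where $q_*$ is the positive root of
$(a^4-1)q^2+(6+2a^2-2a^4)q=a^2(2-a^2)$, and define
\begin{equation}\label{hstar}
h_*(a)=\begin{cases}
c, & 1<a^2\le 11/10,\\[1mm]
\dfrac{c\,(3-c^2)}{2\sqrt{2(1-c^2)}}, & 11/10<a^2<4/3,\\[4mm]
\max\{a^2/2,\;H_*(a)\}, & 4/3\le a^2<2 .
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
If $h>h_*(a)$, the billiard map has nonzero Lyapunov exponents almost
everywhere and is Bernoulli with respect to the Liouville measure.
\end{theorem}

\begin{theorem}\label{T2}
For almost every $h<H(a)$ the billiard is neither ergodic nor hyperbolic.
Moreover:
(i) $h_*=H=c$ for $a^2\le11/10$;
(ii) $h_*<(2/\sqrt3)H$ for $a^2<4/3$;
(iii) $h_*(a_k)=H(a_k)$ for a sequence $a_k\to\sqrt2$;
(iv) as $a\to\sqrt2$, $h_*\sim\sqrt{2/(2-a^2)}$ and
$h_*-H=O\big((2-a^2)^{3/2}\big)$.
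\end{theorem}

The first sentence of Theorem \ref{T2} follows from known results and is
included to show that $H$ cannot be lowered.

\subsection{Reflection in a half-ellipse}

Each half-ellipse is written in its own coordinates as $x^2/a^2+y^2=1$,
$x\ge0$. Impacts at the four junctions with the flat sides count as impacts on
the half-ellipses. We disregard the vertical bouncing orbits between the flat
sides (including the minor axes) and motion along the boundary.

Let $P=(X,Y)=(a\cos\varphi,\sin\varphi)$ be an impact point and
$w=w(\varphi)=1+c^2Y^2$. The unit normal at $P$ is $n=(X/a,aY)/\sqrt w$ and the
curvature radius is $w^{3/2}/a$. Let $e,e'$ be unit vectors along the two orbit
segments at $P$, both pointing towards $P$, and let $\alpha$ be their angle
with the tangent. If $p$ is the distance from the center to the line along
$e$, put
\[
\mu=Xe_x/a+aYe_y=\sqrt w\,\sin\alpha,\qquad J=p^2-c^2e_y^2=1-\mu^2 .
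\]
The number $J$ is the classical integral of the ellipse, and $0<\mu\le a$. Lines
with $J>0$ touch the confocal ellipse with squared semiaxes $J+c^2$ and $J$.
Lines with $J=0$ contain a focus, and lines with $J<0$ pass between the foci.

Let $d=\mu w/a$, which is the curvature radius times $\sin\alpha$. The
reflection law $e+e'=2n\sin\alpha$ reads
\begin{equation}\label{refl}
e_x+e_x'=\frac{2\mu^2X}{a^2d},\qquad e_y+e_y'=\frac{2\mu^2Y}{d}.
\end{equation}
The chord joining the points with parameters $\varphi\pm\psi$ has invariant and
length
\begin{equation}\label{chord}
\mu^2=\frac{a^2\sin^2\psi}{w(\varphi)},\qquad \tau=\frac{2\mu\,w(\varphi)}{a}.
\end{equation}
In particular $\mu/a\le d\le\mu a$ and $2\mu/a\le\tau\le2a^2d$.

If $Y\ne0$, reflection at $P$ induces a projective involution of the major
axis. It exchanges the foci and fixes the foot $c^2X/a^2$ of the normal. Hence
the points $(-r,0)$ and $(x_0,0)$ where the two lines meet this axis satisfy
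\begin{equation}\label{inv}
\frac{r-c}{r+c}=K\,\frac{x_0-c}{x_0+c},\qquad
K=\left(\frac{a^2+cX}{a^2-cX}\right)^2\ge1 .
\end{equation}

\subsection{Passages and flights}

A \emph{passage} is a maximal string of consecutive impacts on one
half-ellipse, together with its incoming and outgoing lines. It is finite and
has a single value of $J$. The next lemma is a quantitative form of an
observation in \cite{Donnay}.

\begin{lemma}\label{three}
A passage with at least three impacts has $J\ge1-a^2/2>0$.
\end{lemma}

\pf Let $P$ be an impact with both neighbors in the passage. If $X=0$, then
$e_x,e_x'\le0$ and (\ref{refl}) makes the orbit vertical, so $X>0$. The normal
at $P$ meets the minor axis at height $-c^2Y\in(-1,1)$ and separates the two
chords. The neighbors therefore lie on opposite sides of $P$ along the arc. One
of the chords has $\psi\le\pi/4$, and (\ref{chord}) gives $\mu^2\le a^2/2$.
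\eop

A \emph{flight} is the part of an orbit between two passages. Let
$\theta\in[0,\pi/2)$ be its angle with the horizontal and $k$ its number of
flat reflections. At each of its two ends we orient the $y$-axis so that
$e=(\cos\theta,\sin\theta)$. The line at that end crosses the minor axis at a
height $y\in[-1,1]$. For $\theta>0$ it crosses the major axis at $(-r,0)$,
where $r=y\cot\theta$, at the signed distance $\ell=Y/\sin\theta$ before $P$.
Then
\begin{equation}\label{line}
J=(r^2-c^2)\sin^2\theta,\qquad \mu\ell=a+rX/a .
\end{equation}
The vertical distance traveled inside the rectangle is
\begin{equation}\label{vert}
2h\tan\theta=y_1+y_2+2k ,
\end{equation}
where the indices label the two ends. The length of the flight is
\begin{equation}\label{len}
\tau=\frac{2h+X_1+X_2}{\cos\theta}=\ell_1+\ell_2+\frac{2k}{\sin\theta}.
\end{equation}

\section{Focusing of beams in the elliptical stadium billiard}

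A beam diverging from distance $L^-$ before an impact refocuses at distance
$L^+$ after it, where $1/L^-+1/L^+=2/d$. Accordingly, a \emph{splitting}
assigns lengths $L^-,L^+>0$ to the incoming and outgoing segments at every
elliptical impact of every orbit, in such a way that:
\begin{itemize}
\item[(S1)] $1/L^-+1/L^+\le2/d$;
\item[(S2)] for consecutive elliptical impacts $j,j+1$, joined by a path of
length $\tau$, the gap $g=\tau-L_j^+-L_{j+1}^-$ is nonnegative, and $g\ge g_0$
if the path is a flight;
\item[(S3)] $L^\pm\le\Lambda d$.
\end{itemize}
The positive constants $g_0$ and $\Lambda$ must not depend on the orbit.

\begin{proposition}\label{P}
If $h>h_*(a)$, there is a splitting. The lengths at an impact depend only on
its passage, and time reversal interchanges $L^-$ and $L^+$.
\end{proposition}

The proof occupies this section. If $L$ is the length assigned to an end of a
flight, put $D=L\cos\theta-X$, and for $\theta>0$ also $\sigma=\ell-L$. By
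(\ref{len}),
\begin{equation}\label{gap}
g=\frac{2h-D_1-D_2}{\cos\theta}=\sigma_1+\sigma_2+\frac{2k}{\sin\theta}.
\end{equation}

For a passage with $J\ge0$, the \emph{caustic lengths} are the distances from
each impact to the points where its two lines touch the caustic. For $J=0$
these points are the foci, except that on the major axis we take $L^\pm=a$.
Tangents of a caustic reflect into tangents, so (S1) holds. The contact points
lie inside the ellipse, so $g=0$ on chords and $L^\pm\le2a^2d$. The contact
point has abscissa $-(J+c^2)/r$, and therefore at an end of a flight
\begin{equation}\label{caus}
D=r\sin^2\theta+\frac{c^2}{r}\cos^2\theta,\qquad
\sigma=\Big(r-\frac{c^2}{r}\Big)\cos\theta .
\end{equation}
For $\theta=0$ one has $D=0$.

\subsection{Billiards with $a^2<2$}

Let $h>h_0:=\max\{a^2/2,H_*(a)\}$. By (\ref{gap}), the flights satisfy (S2) if
$D\le h_1$ at all ends for some fixed $h_1<h$.

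For $J\ge0$ we take the caustic lengths. With $t=\tan\theta>0$,
Eq.~(\ref{caus}) reads $D=t(y+c^2/y)/(1+t^2)$, where $ct\le|y|\le1$. This is
negative for $y<0$. For $y>0$ it is convex in $y$, with end values $c$ and
$a^2t/(1+t^2)$. Hence $D\le a^2/2$.

For $J<0$ there are at most two impacts. If there is one, then $X>0$, and we
take $L=X/\cos\theta$ on both sides, so that $D=0$. Condition (S1) follows from
(\ref{refl}) and $\mu\le a$. Condition (S3) holds because $L$ is part of a
chord.

If there are two impacts, joined by a chord of length $\tau$, call a pair of
outer lengths $(L_1,L_2)$ \emph{admissible} if the inner lengths defined by
$1/L_i'=2/d_i-1/L_i$ are positive and $L_1'+L_2'\le\tau$.

\begin{lemma}\label{two}
For $J<0$, the pair $L_i=(X_i+h_0)/\cos\theta_i$ is admissible.
\end{lemma}

\pf Put $q=1-\mu^2/a^2$. By (\ref{refl}),
$\cos\theta_1=2(1-q)X_1/d_1-(X_1-X_2)/\tau$. Hence
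\[
\frac{\tau}{L_1'}-1=\frac{m_1-h_0-X_2}{h_0+X_1},\qquad
m_i=\frac{2\tau(h_0+qX_i)}{d_i},
\]
and likewise with the indices exchanged. Admissibility means that these two
numbers are positive with product at least $1$. It is enough to show
\begin{equation}\label{need}
\frac{h_0+X_2}{m_1}+\frac{h_0+X_1}{m_2}\le1,
\end{equation}
for then they are at least $m_1/m_2$ and $m_2/m_1$.

Let the impacts have parameters $\varphi\pm\psi$, and write
\[
\eta=h_0/a,\quad C_i=X_i/a,\quad w_i=a^2-c^2C_i^2,\quad z=\sin^2\varphi,\quad
w=1+c^2z,\quad \kappa=c^2(1-q).
\]
By (\ref{chord}), $\tau/d_i=2w/w_i$ and $\cos^2\psi=q-\kappa z$. So
(\ref{need}) says that
\[
2wF:=4w(\eta+qC_1)(\eta+qC_2)-w_1(\eta+C_2)(\eta+qC_2)
-w_2(\eta+C_1)(\eta+qC_1)\ge0 .
\]
With $S=\sqrt{(1-z)(q-\kappa z)}$ we have $C_1+C_2=2S$ and
$C_1C_2=q-(1+\kappa)z$. It follows that
\begin{align*}
w_1+w_2&=2w(1+\kappa-2\kappa z),\\
w_1C_2+w_2C_1&=2w(1+\kappa)S,\\
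w_1C_2^2+w_2C_1^2&=2w\big[(1+\kappa)q+(1-2q-\kappa^2)z\big].
\end{align*}
Thus, with $b=1+\kappa+\kappa q-3q$,
\[
F=(1-\kappa+2\kappa z)\eta^2-bS\eta+q^2(2q-1-\kappa)-qz(1+2\kappa q-\kappa^2).
\]
At $z=0$, which corresponds to a vertical chord, this expression factorizes:
\[
F_0=(\eta+q^{3/2})\big[(1-\kappa)\eta-\sqrt q\,(1+\kappa-2q)\big]
=(\eta+q^{3/2})(1-\kappa)\,\frac{h_0-f(q)}{a}\ge0 .
\]
The condition $J<0$ gives $q<c^2/a^2<\kappa$, and $h_0\ge a^2/2\ge c$ gives
$\eta^2\ge q$. In particular $b\ge(1-q)^2>0$. Also
$S\le\sqrt q-z\sqrt\kappa$: the right side is nonnegative since
$\kappa z\le q$, and its square exceeds $S^2$ by $z(\sqrt q-\sqrt\kappa)^2$.
Therefore
\begin{align*}
F-F_0&\ge z\big[2\kappa\eta^2+b\eta\sqrt\kappa-q(1+2\kappa q-\kappa^2)\big]\\
&\ge zq\big[2\kappa+b-1-2\kappa q+\kappa^2\big]=zq(\kappa-q)(3+\kappa)\ge0 .
\end{align*}
\eop

These lengths are unbounded, so we adjust them. The pair $L_i=d_i/(2-a^2)$ is
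also admissible, since it gives $L_i'=d_i/a^2\le\tau/2$. Admissible pairs form
a convex set in the variables $1/L_i$. We may therefore take
\[
\frac1{L_i}=(1-\epsilon)\frac{\cos\theta_i}{X_i+h_0}
+\epsilon\,\frac{2-a^2}{d_i}
\]
with a fixed small $\epsilon>0$. Then (S3) holds and
$D_i\le h_1:=(h_0+\epsilon a)/(1-\epsilon)<h$. This proves Proposition \ref{P}
in the third case of (\ref{hstar}).

\subsection{Billiards with $a^2<4/3$}

Let $c^2<1/3$ and $h>c$. At an end with $r>-c$ we have $Y>0$. We define the
\emph{axis length} $L$, and the corresponding value $\Phi=\ell-L$ of $\sigma$,
by the equivalent formulas
\begin{equation}\label{axis}
\frac1L=\frac1\ell+\frac{2J}{d},\qquad
\frac1\Phi=\frac{d}{2(r^2-c^2)Y^2}+\frac{\sin\theta}{Y}\qquad(r\ne c).
\end{equation}
Let the other line at $P$ meet the major axis at signed distance $\ell'$. By
(\ref{refl}), $1/\ell+1/\ell'=2(1-J)/d$, so $1/L+1/\ell'=2/d$. Thus the axis
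length belongs to the beam which refocuses on the major axis.

\begin{lemma}\label{def}
If $|r|<c$, the axis length is positive and
$0<-\Phi\le2(c^2-r^2)\sin\theta/(1-c^2)$.
\end{lemma}

\pf Put $E=c^2-r^2$ and $C=X/a$. Since $-\Phi=2EY\sin\theta/(d/L)$, we need
$d/L\ge(1-c^2)Y$. First let $r\ge0$, and put $\beta=rC/a$ and
$\beta'=EC^2/a^2$. By (\ref{line}),
\[
\frac d\ell=\mu^2\,\frac{1-\beta^2-\beta'}{1+\beta}\ge\mu^2(1-\beta-\beta'),
\qquad \sin\theta=\frac{\mu Y}{a(1+\beta)}\le\frac{Y}{1+\beta}.
\]
As $\mu^2=1-J=1+E\sin^2\theta$, we get
\[
\frac dL\ge1-\beta-\beta'-E\sin^2\theta\,(1+\beta+\beta')
\ge1-\beta-\beta'-EY^2(1+\beta')\ge1-\beta-E .
\]
The last step uses $(1+EY^2)\beta'\le a^2\beta'=EC^2$. Since $1-Y\ge C^2/2$
and $c^2\le1/2$,
\[
d/L-(1-c^2)Y\ge\tfrac12(1-c^2)C^2-rC+r^2\ge0 .
\]
If $r<0$, compare with the parallel line with parameter $|r|$. It has the same
$E$ and $\mu$ and a larger $Y$. The quantity
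$-1/\Phi=[\mu(c^2Y+1/Y)/(2aE)-\sin\theta]/Y$ is positive for that line, and
increases when $Y$ decreases. \eop

We give the caustic lengths to passages with $J\ge0$, and the axis lengths to
both ends of passages with $J<0$. If such a passage has a chord, we divide it
at the major axis, and (S1) holds with equality. If it has a single impact,
then $1/L^-+1/L^+=(2+2J)/d<2/d$. Condition (S3) follows from Lemma \ref{def}
and $d\ge1/a$. It remains to bound the gaps of flights. For $\theta=0$ we have
$g=2h$, so let $\theta>0$.

\subsubsection{Flights with flat reflections}

Here $g\ge(\sigma_1+1/\sin\theta)+(\sigma_2+1/\sin\theta)$. A bracket is at
least $1$ if $r\ge c$, and at least $(1-3c^2)/(1-c^2)>0$ if $|r|<c$. If
$r\le-c$ it is nonnegative, because $|r|\le\cot\theta$. If both ends have
$r\le-c$, then $D_1,D_2<0$ and $g\ge2h$. In all cases $g$ is bounded away from
zero.

\subsubsection{Flights without flat reflections}

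Here $r_1+r_2=2h$ by (\ref{vert}). Let $r_1\le r_2$. Then $r_2\ge h>c$ and
$\tan\theta\le1/r_2\le1/h$, so $\cos\theta$ is bounded away from zero. By
(\ref{caus}), $\sigma_2$ is at least a positive constant $\sigma_0$.

(a) If $r_1\ge c$, then $g\ge\sigma_2\ge\sigma_0$.

(b) If $r_1\le-c$, then
$g=(2h-c^2/r_1-c^2/r_2)\cos\theta\ge(2h-c)\cos\theta$.

(c) If $|r_1|<c$, then $r_2<2h+c$, and Lemma \ref{def} gives
\begin{equation}\label{B}
g\ge\frac{\cos\theta}{r_2}\,B,\qquad B=r_2^2-c^2-G(c^2-r_1^2),\qquad
G=\frac{2}{1-c^2}.
\end{equation}
On the line $r_1+r_2=2h$ the minimum of $B$ is $4h^2G/(1+G)-(1+G)c^2$. It is
positive when $h>c(1+G)/(2\sqrt G)$. This proves Proposition \ref{P} in the
second case of (\ref{hstar}). Only case (c) required more than $h>c$.

\subsection{Billiards with $a^2\le11/10$}

Let $c^2\le1/10$ and $h>c$, and fix any $\rho\in[1.759,1.76]$. Call a passage
\emph{special} if one of its chords crosses the major axis at a point
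$x_0\in(c,\rho c]$. Such a passage has $J>0$. We change the preceding
construction only for special passages: we divide this chord at the major axis
and use the axis lengths at both ends.

\begin{lemma}\label{spec}
A special passage has exactly two impacts. At both ends $c<r<\infty$ and
$Y>1/2$, and the axis length satisfies $D\le2c$.
\end{lemma}

\pf Write $x=x_0$. Let $P$ be either endpoint of the chord, with $Y>0$ and
$C=X/a$. Both endpoints lie on the half-ellipse, so the chord is at least as
steep as the line through $(0,-1)$ and $(x,0)$. This gives
\[
C\le C_*=\frac{2ax}{a^2+x^2},\qquad Y\ge\frac{a^2-x^2}{a^2+x^2}>\frac12,\qquad
\mu^2\le\frac{a^2}{1+x^2}.
\]
Hence $\sqrt K\le(1+(x+c)^2)/(1+(x-c)^2)<1.77$. The right side of (\ref{inv})
is then positive and less than $1.77^2\cdot0.76/2.76<1$. So $c<r<\infty$, and
the other line at $P$ leaves through the minor axis. This proves all claims but
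the last, and shows that $L>0$.

Put $q=1-\mu^2/a^2\ge x^2/(1+x^2)$. From (\ref{refl}) and
$1/L=2/d-1/\ell'$ we get $D/L=x/\ell'-2qX/d$. Thus $D\le2c$ is equivalent to
$(x+2c)\,d/\ell'\le4c+2qX$. Since $\mu\ell'=a-xC$, it suffices that
\[
(x+2c)\,\frac{a(a^2-c^2C^2)}{a-xC}\le4c(1+x^2)+2ax^2C,\qquad0\le C\le C_* .
\]
The left side is convex in $C$ because $x>c$, so we check the endpoints. The
inequality holds at $C=0$ since $c<x<2c$. At $C=C_*$ it becomes
\[
a^2(x+2c)\big[(a^2+x^2)^2-4c^2x^2\big]\le
4(a^2-x^2)\big[c(1+x^2)(a^2+x^2)+a^2x^3\big].
\]
With $x=uc$ and $\nu=c^2$, the right side minus the left side equals $c\,\Pi$,
where
\begin{align*}
\Pi={}&2-u+\nu(2u^3-3u+2)-\nu^2(u^2-1)(5u^3+6u^2-3u-2)\\
&-\nu^3(u^2-1)(4u^4+5u^3+6u^2-u-2).
\end{align*}
For $1\le u\le1.76$ this is concave in $\nu\ge0$ and positive at $\nu=0$, so we
may set $\nu=1/10$. The second line then decreases in $u$. So does the first,
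whose derivative
\[
-1.33+(0.16u-0.24u^3)+(0.84u^2-0.25u^4)
\]
is less than $-1.33+0.71$. At $u=1.76$ we have
$\Pi>0.24+0.762-0.809-0.169>0$. \eop

Special passages satisfy (S3), because $\mu^2\ge1-x_0^2>1/2$, $L\sin\theta<1$
and $L\cos\theta\le a+2c$. The next lemma compares the two ends of a flight of
type (c).

\begin{lemma}\label{comp}
If two ends have the same $\theta$, $|r_1|<c$ and $r_1+r_2\ge2c$, then
$1/|\Phi_1|-1/\Phi_2\ge1/2$.
\end{lemma}

\pf Put $V=d/Y^2=\mu(c^2+Y^{-2})/a$. Since $\mu_1>1>\mu_2$ and $Y_1<Y_2$, we
have $V_1>V_2$ and $V_1Y_1\ge a$. With $\epsilon=c-r_1\in(0,2c)$,
\[
\frac1{c^2-r_1^2}-\frac1{r_2^2-c^2}\ge
\frac1{\epsilon(2c-\epsilon)}-\frac1{\epsilon(2c+\epsilon)}\ge\frac1{2c^2}.
\]
Now (\ref{axis}) gives
\[
\frac1{|\Phi_1|}-\frac1{\Phi_2}\ge\frac{V_1}{4c^2}-\frac2{Y_1}
\ge\frac1{Y_1}\Big(\frac a{4c^2}-2\Big)\ge\frac12 .
\]
\eop

We go through the flights again. Special ends have $\theta>0$, $r>c$ and
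$\sigma=\Phi>0$, so the estimates for $\theta=0$ and for $k\ge1$ are unchanged.
For $k=0$ the bound $\sigma_2\ge\sigma_0$ persists with a smaller constant, by
(\ref{axis}), $r_2\ge h$ and $Y_2>1/2$. This settles case (a). In case (b), if
end 2 is special, then $D_1<0$ and $D_2\le2c$, so $g\ge2(h-c)$. Case (c) has
two parts.

First suppose that end 2 is not special and $r_2\ge\rho c$. Then (\ref{B})
holds with $G\le20/9$. If $r_2\ge2c$, then $B\ge7c^2/9$. Otherwise put
$\epsilon=r_2-c\in[0.759c,c)$. As $r_1>c-\epsilon>0$,
\[
B>\epsilon(2c+\epsilon)-\tfrac{20}9\,\epsilon(2c-\epsilon)
=\tfrac19\,\epsilon(29\epsilon-22c)>0 .
\]
Since $r_2$ ranges over a compact interval, $B$ is bounded away from zero.

In the remaining part, end 2 is special or $r_2<\rho c$. We claim that
$\sigma_2\ge\Phi_2$. For a special end this is an equality. Otherwise, by
(\ref{inv}), the other line at this impact crosses the major axis at some
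$x_0\in(c,r_2]$. We must have $X_2>x_0$, or else that line would carry a chord
of the passage and make it special. The line touches the caustic at the abscissa
$(J+c^2)/x_0\le x_0$, that is, at distance at least $\ell'$ from the impact. By
the mirror equation, the caustic length on the flight is at most the axis
length. This proves the claim. Lemma \ref{comp} now gives
$1/|\Phi_1|\ge1/\sigma_2+1/2$, so
\[
g=\sigma_2-|\Phi_1|\ge\frac{\sigma_2^2}{2+\sigma_2}
\ge\frac{\sigma_0^2}{2+\sigma_0}.
\]
This completes the proof of Proposition \ref{P}.

\section{Hyperbolicity and ergodicity of the elliptical stadium billiard}

The billiard map $T$ acts on the disjoint union $M$ of four rectangles, one for
each smooth piece of the boundary. The coordinates are the arc length and
$\alpha\in[0,\pi]$, with the Euclidean norm. The signs $\lesssim$ and $\asymp$
hide positive constants which do not depend on the orbit.

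\subsection{Lyapunov exponents}

We describe a tangent vector $v$ by its transverse displacement $\xi$ and
angular deviation $\omega$ \cite{CM}. Up to a common sign, a path of length
$\tau$ changes $\xi$ into $\xi+\tau\omega$, flat reflections do nothing, and an
elliptical impact changes $\omega^-$ into $\omega^+=\omega^--2\xi/d$. At an
elliptical impact $\|v\|\asymp|\xi|/d+|\omega^-|$. There we put
\[
Q=\omega^-(\xi-L^-\omega^-),\qquad Q^+=\omega^+(\xi+L^+\omega^+),\qquad
\mathcal C=\{Q\ge0\}.
\]
Then $|Q|\lesssim\|v\|^2$. By (S1) and the Cauchy--Schwarz inequality,
\[
Q^+-Q=L^+(\omega^+)^2+L^-(\omega^-)^2-\tfrac d2(\omega^+-\omega^-)^2\ge0 .
\]
At the next elliptical impact the form has the value
$Q_{\rm next}=Q^++g\,(\omega^+)^2$. So $Q$ never decreases, and the cones
$\mathcal C$ are invariant.

For nonzero $v\in\mathcal C$ we have $0\le\omega^-/\xi\le1/L^-$, and hence
$-2/d\le\omega^+/\xi\le-1/L^+$. With (S3) this gives
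\begin{equation}\label{cone}
|\omega^+|\asymp\|v\|,\qquad |\omega^+|\ge\frac{L^-}{L^+}|\omega^-|,\qquad
Q\le Q^+\le\Lambda a^2(\omega^+)^2 .
\end{equation}
Across a flight, therefore,
\begin{equation}\label{grow}
Q_{\rm next}\ge g_0(\omega^+)^2,\qquad
Q_{\rm next}\ge\Big(1+\frac{g_0}{\Lambda a^2}\Big)Q .
\end{equation}
Almost every orbit contains flights, and so by Birkhoff's theorem contains them
with positive frequency. Hence $\|v\|$ grows exponentially, and the Lyapunov
exponents are nonzero almost everywhere.

\subsection{Noncontraction}

\begin{lemma}\label{non}
Let $v_0\in\mathcal C$ and $v_j=DT^jv_0$. If impact $m$ is elliptical and
$0\le j\le m$, then $\|v_j\|\lesssim\|v_m\|$. There is one proviso: if $j$ is a
flat impact in the last flight before $m$, the constant also depends on the
number of impacts in the passage preceding that flight.
\end{lemma}

\pf Consider a passage with at least three impacts. It carries the caustic
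lengths. Let $(\xi_*,\omega_*)$ be the Hamiltonian vector field of $J$ on the
space of lines. It is invariant during the passage and describes the beam
tangent to the caustic. Its angular component is $|\omega_*|=2p$, which is
$\asymp1$ because $p^2\ge J\ge1-a^2/2$. Since
$L^-/L^+=|\omega_*^+/\omega_*^-|$, products of consecutive ratios $L^-/L^+$ in
the passage are bounded below. In shorter passages this follows from
$d/2\le L^\pm\le\Lambda d$.

By (\ref{cone}), the lemma holds when $j$ and $m$ belong to one passage. If $j$
belongs to an earlier passage, let $\omega$ be the deviation on the flight
following it. Then (\ref{grow}) gives
\begin{equation}\label{Qnorm}
\|v_j\|^2\lesssim\omega^2\lesssim Q(v_m)\lesssim\|v_m\|^2 .
\end{equation}

At a flat impact $\|v_j\|\le|\omega|+|\xi|/\sin\theta$. Since $\xi$ is affine
along the flight, $\|v_j\|\lesssim\|v_m\|/\sin\theta$. It remains to consider
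small $\theta$. Then (\ref{vert}) gives $1-|y_i|\lesssim\theta$, so both
adjacent passages have $\mu^2\lesssim\theta$. By (\ref{chord}) each has
$\gtrsim1/\mu$ impacts. In particular, the number of impacts in the preceding
passage bounds $\theta$ from below, which settles the case in the proviso.

Otherwise the following passage ends before $m$. The Wronskian
$W=\xi\omega_*-\xi_*\omega$ is constant during it. On the incoming flight the
two beams focus at least $g_0$ apart, so $|W|\gtrsim|\omega|$. At each impact
$\omega/\omega_*$ changes by $2W/(d\,|\omega_*^+\omega_*^-|)$, always with the
same sign, and $d\asymp\mu$. For small $\theta$ the outgoing deviation thus
satisfies $|\omega_{\rm out}|\gtrsim|\omega|/\mu^2\gtrsim|\omega|/\theta$. On
the incoming flight $|\xi|\le\tau|\omega|\lesssim|\omega|$. Hence
$\|v_j\|\lesssim|\omega|/\theta\lesssim|\omega_{\rm out}|\lesssim\|v_m\|$.
\eop

\subsection{The Bernoulli property}

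We use the local ergodic theorem of Del Magno and Markarian \cite{LET}, an
extension of that of Liverani and Wojtkowski \cite{LW}. It applies to
symplectic maps with singularities satisfying the Katok--Strelcyn conditions,
as $T$ does \cite{KS}.

Let $\mathcal R_k^\pm$ be the singular set of $T^{\pm k}$, including
$\partial M$. Let $\mathcal S^+$ and $\mathcal S^-$ be the curves of points
whose next, respectively previous, impact is at a junction. An interior point
$x$ is \emph{sufficient} if, for some $l\in\mathbb Z$ and $N>0$, $T^l$ is smooth
at $x$ and $T^lx$ has a neighborhood $U$ with the following properties. The set
$U$ misses $\mathcal R_N^-$, and $U\cup T^{-N}U$ carries a continuous invariant
cone field whose quadratic form is multiplied, inside the cones, by a factor
greater than $9$ under $DT^N$.

A point is \emph{u-essential} if for every $A>0$ it has a neighborhood $V$
missing some $\mathcal R_n^+$, with a continuous invariant cone field on
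$V\cup T^nV$ such that $Q(DT^nv)\ge A\|v\|^2$ in the cones over $V$. Reversing
time defines \emph{s-essential} points. The theorem states that a sufficient
point has a neighborhood contained (mod 0) in one Bernoulli component, provided
that the following conditions hold.
\begin{itemize}
\item[(L1)] Each $\mathcal R_k^\pm$ is a finite union of compact $C^2$ arcs
meeting only at endpoints.
\item[(L2)] Tangents of $\mathcal R_k^-$ in $T^{-N}U$ lie in the cones, and
tangents of $\mathcal R_k^+$ in $U$ lie in the complementary cones.
\item[(L3)] With respect to length, almost every point of $\mathcal S^-$ is
u-essential and almost every point of $\mathcal S^+$ is s-essential. Their cone
fields and the field on $U\cup T^{-N}U$ are jointly invariant, meaning that
orbits from either domain to the other map cones into cones.
\item[(L4)] The derivatives $DT^{-k}$, $k>0$, along the unstable manifolds of
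almost all points of $U$ are uniformly bounded whenever the image point is near
$\mathcal S^-$. The same holds for $DT^k$, stable manifolds and $\mathcal S^+$.
\end{itemize}

\emph{Continuity and sufficiency.} Let $\mathcal O$ be the open set of
elliptical impacts whose passage contains no junction, has $J\ne0$, and (in
Section III.C) has no chord with $x_0=\rho c$. The lengths, and hence
$\mathcal C$, are continuous on $\mathcal O$. A flight joining two passages
with $J=0$ either lies on the major axis, or has $r_i=\pm c$ and $k\ge1$, with
$\theta$ determined by (\ref{vert}). So only countably many orbits contain such
a flight. Call them exceptional.

Let $x$ be a nonexceptional elliptical impact whose future or past avoids the
junctions. In Section III.C, choose $\rho$ so that $x_0=\rho c$ occurs neither
on the orbit of $x$ nor on the orbits of almost all points of $\mathcal S^\pm$.
This excludes only countably many values, because a measurable function has at
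most countably many level sets of positive measure. The nonsingular half-orbit
of $x$ then visits $\mathcal O$ infinitely often. Take two visits separated by
many flights, and a small disk $U$ around the later one, such that
$U\cup T^{-N}U$ has closure in $\mathcal O$. By (\ref{grow}), $x$ is
sufficient.

\emph{Condition (L1).} In Cartesian coordinates $T$ is semialgebraic, so
$\mathcal R_k^\pm$ is a finite union of arcs meeting only at endpoints. Apart
from $\partial M$, each arc is the image of a pencil of rays through a junction
under a fixed sequence of reflections. It continues analytically past an
endpoint whose ray is not tangent to the boundary. Near a tangent ray, the
pencil either enters the adjacent half-ellipse directly, or runs along a flat
side to the opposite one. In both cases it is a regular analytic curve,
parametrized by the first impact on the ellipse. The remaining reflections take
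place on that ellipse, whose billiard map is an analytic diffeomorphism up to
$\alpha=0,\pi$. So the arc continues analytically here too.

\emph{Condition (L2).} The splitting is defined also on orbits through
junctions. A beam focused at a junction has $\xi=0$ there, so $Q<0<Q^+$. By
monotonicity, $Q>0$ at all later elliptical impacts and $Q<0$ at all earlier
ones. This gives (L2). It also shows that $\mathcal R_j^-$ and
$\mathcal R_k^+$ are transverse, so only countably many orbits meet the
junctions twice.

\emph{Condition (L3).} By the above, almost every $y\in\mathcal S^-$ has a
nonsingular future which visits $\mathcal O$ infinitely often. Such a point is
not periodic. Let $m\ge0$ be the first visit and $n>m$ a later one. Choose a
neighborhood $V$ so small that $V,TV,\dots,T^nV$ are disjoint, $T^mV$ and
$T^nV$ lie in $\mathcal O$, and $T^jV$ misses $U\cup T^{-N}U$ for $j<m$. Take
the cones $DT^{-m}\mathcal C$ on $V$ and $\mathcal C$ on $T^nV$. An orbit
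leaving $V$ needs at least $m$ steps to reach $T^nV$ or $U\cup T^{-N}U$.
Invariance and joint invariance therefore follow from the invariance of
$\mathcal C$. By (\ref{Qnorm}) and (\ref{grow}), $Q(DT^nv)\ge A\|v\|^2$ once $n$
is large. The argument for $\mathcal S^+$ is symmetric, since time reversal
turns $-Q$ into $Q^+$.

\emph{Condition (L4).} A vector with $Q<0$ cannot tend to zero under backward
iteration, so tangents of unstable manifolds lie in $\mathcal C$. All points of
an unstable manifold hit the same sequence of boundary pieces in the past. For
manifolds through $U$, the number of impacts in the preceding passage is
therefore fixed. Lemma \ref{non} now gives the required bound, and time
reversal gives it for stable manifolds.

Thus the theorem applies to all but countably many interior points of an
elliptical rectangle. These points form a connected set, so the rectangle lies
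(mod 0) in a single Bernoulli component. The map $T$ permutes the Bernoulli
components and sends a positive-measure part of the rectangle into itself.
Hence this component is invariant. It has full measure, since almost every
orbit visits the rectangle. Theorem \ref{T1} is proved.

\section{Analysis of the parameter space by means of the pantographic orbits}

The pantographic orbit of index $k\ge0$ is the symmetric periodic orbit with a
vertical chord in each half-ellipse and $k$ flat reflections in each flight. We
use the following facts from Section 3 of \cite{Canale}. Its stability is
governed by an analytic function $\Delta_k(a,h)>0$, strictly increasing in $h$,
and its half-period matrix has trace $4\Delta_k-2$. If $a^2>(2k+2)/(k+2)$, then
$\Delta_k<1$ exactly for $h$ below a number $H_k(a)$. Otherwise the orbit is
never elliptic. With $q=(X/a)^2$, Eqs.~(4) and (5) of \cite{Canale} become
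\[
H_k=f(q_k),\qquad \mathcal N(q_k)=k,\qquad
\mathcal N(q)=\frac{2\sqrt{1-q}\,(c^2-a^2q)}{2-a^2+c^2q},\qquad
0<q_k\le\frac{c^2}{a^2}.
\]
In particular $H_0=c$. By definition $H=\max_kH_k$.

Below $H(a)$ one of these orbits is elliptic, and its rotation number is a
nonconstant analytic function of $h$. It is therefore Diophantine for almost
every $h$. A Diophantine elliptic fixed point of a smooth area-preserving map
is accumulated by a positive-measure set of smooth quasiperiodic invariant
circles \cite{FK} (a related argument appears in \cite{OKS}). This excludes
both ergodicity and hyperbolicity, and proves the first sentence of Theorem
\ref{T2}. With Theorem \ref{T1} it gives $c\le H\le h_*$. Statements (i) and
(ii) follow, because the middle expression in (\ref{hstar}) is less than
$2c/\sqrt3$ for $c^2<1/3$.

The ratio $f(1/6)/a^2=(5a-1/a)/[\sqrt6\,(11-5a^2)]$ increases with $a$ and
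exceeds $1/2$ at $a^2=7/5$. So $h_*=f(q_*)$ for $a^2\ge7/5$. Put
$\epsilon=2-a^2$ and $q=\epsilon u$. As $\epsilon\to0$,
\[
\sqrt\epsilon\,f\to\frac{2\sqrt{2u}}{1+u},\qquad
\epsilon\,\mathcal N\to\frac2{1+u},\qquad \frac{q_*}{\epsilon}\to1,
\]
where the first two limits hold with all derivatives near $u=1$. Thus
$h_*\sim\sqrt{2/\epsilon}$, and near $u=1$ the points $q_k/\epsilon$ have
spacing $O(\epsilon)$. Since $f'(q_*)=0$, the nearest one satisfies
$f(q_*)-f(q_k)=O(\epsilon^{-1/2}\epsilon^2)$. This proves (iv).

Finally, $\mathcal N(q_*)$ is continuous in $a$ and tends to infinity as
$a\to\sqrt2$. At $a^2=7/5$ we have $q_*=1/6$ and $\mathcal N(q_*)<1$. Hence for
each $k\ge1$ there is $a_k$ with $a_k^2>7/5$ and $q_*=q_k$, and
$a_k\to\sqrt2$. At these values $h_*=H_k\le H$, which proves (iii).

In the parameters of \cite{Lopac}, $h>c$ means $\gamma^2>1-2\delta$. If also
$\delta\le1/(1+\sqrt{11})=0.2316\ldots$, then
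$c/a<\delta/(1-\delta)\le1/\sqrt{11}$, so $c^2<1/10$. For every such $\delta>0$
the billiard is therefore Bernoulli when
\[
\sqrt{1-2\delta}<\gamma<1-\delta .
\]
The argument above, applied along the line of constant $\delta$, gives islands
for almost every $\gamma$ between $(1-\delta)/\sqrt2$ and $\sqrt{1-2\delta}$.
For the family $\delta=0.19$ studied in \cite{Lopac}, the transition is at
$\gamma=\sqrt{0.62}$.

\section{Discussion and conclusions}

For $a^2\le11/10$ the elliptical stadium becomes fully chaotic as soon as the
focal segments of its two ellipses are disjoint, and no smaller threshold is
possible. For all $a<\sqrt2$, Eq.~(\ref{hstar}) gives the explicit bound
requested by Donnay. It is attained infinitely often and has vanishing error as
$a\to\sqrt2$. The Bernoulli property holds throughout the region $h>h_*(a)$.

We have not proved that the border equals $H$ for every $a$. The strip
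$H(a)\le h\le h_*(a)$ remains open. For large $a$ the loss has a clear source:
Lemma \ref{two} is applied to all vertical chords, whereas only those with
$\mathcal N(q)$ an integer belong to critical pantographic orbits. Closing the
strip seems to require using the relation (\ref{vert}) between neighboring
passages for every $k$, as Section III.C does for $k=0$.

\end{document}
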